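# Counting holomorphic cylinders by their roots: a short proof of positivity, integrality and the gluing formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yu's theorems that the counts of holomorphic cylinders in a positive log Calabi-Yau surface are nonnegative integers and multiply under gluing. In a toric model, the curves being counted are products of linear factors, whose roots satisfy a square system of equations. An estimate derived from Weil reciprocity allows us to turn off the interaction between roots of different sizes without changing the number of solutions. The count then factors along the spine.

## 1. Introduction

In the SYZ approach to mirror symmetry, the mirror is built from counts of holomorphic curves with boundaries on torus fibers. For log Calabi-Yau surfaces, Yu [Yu1] defined counts of cylinders using Berkovich geometry and virtual fundamental classes. He proved in [Yu2] that they are nonnegative integers and satisfy a gluing formula. The purpose of this paper is to deduce these results from an explicit system of equations.

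We first state the theorems. Let $(Y,D)$ be a Looijenga pair, that is, a smooth connected complex projective surface with a singular nodal anticanonical curve. We assume it is *positive*: the intersection matrix of the components $D_i$ is not negative semi-definite. Put $X=Y\setminus D$ and $k=\mathbb C(\!(t)\!)$, and let $\tau\colon X_k^{\rm an}\to B$ be the non-archimedean SYZ fibration. The base $B$ is a cone complex with one ray $\mathbb R_{\ge0}e_i$ for each $D_i$. A spine $L$ in $B$ and a class $\beta\in\operatorname{NE}(Y)$ determine a number $N(L,\beta)$, recalled in Section 2.

**Theorem 1.1** (Positivity and integrality). *For all $L$ and $\beta$, we have $N(L,\beta)\in\mathbb Z_{\ge0}$.*

Suppose that a spine $L^1$ ends at the point $x$ where a spine $L^2$ begins, and that both have derivative $w$ there. Let $L^3$ be their concatenation. Put $\kappa=|w\wedge e_i|\,D_i$ if $x\in\mathbb R_{>0}e_i$, and $\kappa=0$ if $x$ lies on none of these rays.

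**Theorem 1.2** (Gluing formula). *For every $\beta^3\in\operatorname{NE}(Y)$,*
$$\sum_{\beta^1+\beta^2=\beta^3+\kappa}N(L^1,\beta^1)\,N(L^2,\beta^2)=N(L^3,\beta^3).$$

The term $\kappa$ is absent from [Yu2, Theorem 1.2]. With the convention of [Yu2, Construction 3.9], a crossing of a ray at the junction is recorded in both $\beta^1$ and $\beta^2$, and $\kappa$ is needed to compensate (Remark 6.2). If this crossing is assigned to only one of the two spines, the formula holds as printed there.

Here is the idea of the proof. After a toric blowup, $Y$ is a blowup of a toric surface at boundary points. The curves to be counted then have the form
$$f(z)=c\,z^w\prod_a(1-z_a/z)^{n_a},$$
with one equation for each root $z_a$, saying that $f$ passes through a blown-up point. When we multiply the equations of a cluster of nearby roots, the interactions inside the cluster cancel. This identity shows that the sizes $|z_a|$ are rigid and that, for a generic pair, roots of different types stay apart. We can therefore scale the interaction between roots of different sizes down to zero in a finite flat family. The limiting system is triangular, and its number of solutions is a product.

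We use no result of [Yu2]. From [Yu1] we take the definition of $N(L,\beta)$ and its independence of choices. From [GHK] we take the existence of a toric model and of a nef boundary divisor. The remaining inputs are standard facts on semistable reduction, affinoid spaces and virtual classes.

**Related works.** The proof in [Yu2] degenerates five-pointed stable maps. It relies on moduli spaces of tropical curves, a generic smoothness argument and a gluing theorem for polyannuli. Keel and Yu [KY] and Keel, White and Yu [KWY] prove gluing formulas in all dimensions through their theory of skeletal curves. Hinault and Yu [HY] express cylinder counts of affine varieties through logarithmic invariants, and Hinault [Hi] factors primitive infinitesimal counts in a toric model using derived analytic geometry. Our argument needs none of these tools, but it is specific to cylinders in surfaces.

Several ideas are borrowed. Deforming to a pair without internal curves, and controlling extra components by a positive boundary divisor, both come from [Yu2, §5]. Reading curve classes from a special fiber comes from [Yu1, §5]. Tropicalizing through an open torus, with finitely many walls in each degree, follows [KY], and Lemma 3.3 is our counterpart of the rigidity statements in these three papers. Lemma 3.2 is a local form of Weil reciprocity, whose tropicalization is the tropical Menelaus theorem (see [Mi], [Bl]). Product parametrizations of rational curves are a familiar tool in correspondence theorems (see [Sp], [Ty]).

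## 2. Review of cylinder counts

In this section we recall the definition of $N(L,\beta)$ from [Yu1, §5] (see also [Yu2, §2]) and introduce a toric model. We fix a complete algebraically closed extension $K$ of $k$ whose valuation $v$ has value group $\mathbb R$.

As in [Yu1], we blow up nodes if necessary so that $D$ is a cycle of at least three curves $D_i$. The base $B$ is the union of the cones spanned by $e_i,e_{i+1}$. The $e_i$-coordinate of $\tau(y)$ is the valuation at $y$ of a local equation of $D_i$ near the specialization of $y$. Away from the origin $O$, the $\mathbb Z$-affine structure along $\mathbb R_{>0}e_i$ is given by $e_{i-1}+e_{i+1}=-D_i^2\,e_i$.

A *spine* $L$ is a piecewise affine map $h\colon\Gamma\to B\setminus O$ with integral slopes, defined on a compact interval. No edge may lie in a ray from $O$, and every change of slope must point away from $O$. Continuing both ends straight gives
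$$\hat h=\sum_i h_ie_i\colon\mathbb R\to B\setminus O.$$
This map has no radial edge either, and by positivity it crosses the rays $\mathbb R_{>0}e_i$ finitely many times. If $\hat h$ is straight at $s$, put $\kappa_s=|\hat h'(s)\wedge e_i|\,D_i$ when $\hat h(s)\in\mathbb R_{>0}e_i$, and $\kappa_s=0$ when $\hat h(s)$ lies on no such ray. For $\beta\in\operatorname{Pic}(Y)$, put
$$\hat\beta=\beta+\sum_{s\notin\Gamma}\kappa_s.$$

**Construction 2.1.** Let $z$ be the coordinate on $\mathbb P^1$. Choose a smooth projective toric blowup $\widetilde Y\to\mathbb P^1\times Y$ with boundary divisors $\widetilde D_1,\widetilde D_2$ corresponding to the directions of the graph of $\hat h$ as $s\to-\infty$ and $s\to+\infty$. They lie over $z=\infty$ and $z=0$.

Let $\tilde\beta$ be the curve class that projects to $\hat\beta$, has degree $1$ on $\widetilde D_1$ and $\widetilde D_2$, and has degree $0$ on the other boundary divisors. The group $\operatorname{Pic}(\widetilde Y)$ is generated by $\operatorname{Pic}(Y)$ and the boundary divisors, with relations given by $\operatorname{div}z$ and the pullbacks of the $D_i$. So $\tilde\beta$ is unique, and it exists exactly when
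$$\hat\beta\cdot D_i=h_i'(+\infty)-h_i'(-\infty)\quad\text{for all }i.\tag{2.1}$$
If (2.1) fails, the count is zero.

Translate the parameter so that $0$ is an endpoint of $\Gamma$, and choose $p\in X(K)$ with $\tau(p)=\hat h(0)$. The stack $\overline{\mathcal M}_{0,3}(\widetilde Y_K,\tilde\beta)$ has virtual dimension $5$. Let $\mathcal M$ be the substack where the marked points $y_1,y_2,y_3$ map to $\widetilde D_1$, $\widetilde D_2$ and $(1,p)$. Gysin pullback gives it a virtual class of dimension $0$.

A stable map in $\mathcal M$ has degree one over $\mathbb P^1$. Its domain therefore consists of a *main component*, identified with $\mathbb P^1$, and of trees attached to it. We write $f\colon\mathbb P^1\to Y$ for the map on the main component, and $\eta_s$ for the Gauss point of the disk $v(z)\ge s$. Let $\mathcal M(\hat h)\subset\mathcal M^{\rm an}$ be the locus where $\tau(f(\eta_s))=\hat h(s)$ for all $s$. Equivalently, the path from $y_1$ to $y_2$ tropicalizes to the graph of $\hat h$; the proof of Proposition 5.3 shows that both points lie on the main component.

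The locus $\mathcal M(\hat h)$ is a union of connected components, and $N(L,\beta)$ is the degree of the virtual class on it. By [Yu1, §5 and Theorem 6.3], this number does not depend on $\widetilde Y$, on $p$, or on which endpoint of $\Gamma$ is used.

We have allowed all $\beta\in\operatorname{Pic}(Y)$. The next lemma shows that this only adds zero counts.

**Lemma 2.2.** *If $\mathcal M(\hat h)$ is nonempty, then $\beta\in\operatorname{NE}(Y)$.*

*Proof.* Take a stable map in $\mathcal M(\hat h)$. Choose a semistable model of its domain to which the map to $Y$ extends, having a component $C_s$ for each $\eta_s$ with $s\notin\Gamma$ and $\kappa_s\ne0$. The special fiber pushes forward to an effective cycle of class $\hat\beta$.

Suppose that $\kappa_s=\mu D_i$ and that $\hat h$ crosses the ray towards $e_{i+1}$, say. Then $C_s$ maps into $D_i$, and a local equation of $D_{i+1}$ has a zero of order $h'_{i+1}(s+)=\mu$ on $C_s$. So $C_s$ covers $D_i$ with degree at least $\mu$. Hence $\hat\beta-\sum_{s\notin\Gamma}\kappa_s$ is effective over the residue field, and therefore over $\mathbb C$. ∎

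**Remark 2.3.** Prolonging $L$ to the left along $\hat h$, with $\hat\beta$ fixed, does not change the moduli space defined by the right endpoint. Since either endpoint may be used, we can place $s=0$ as far out on the left end of $\hat h$ as we wish.

A toric blowup $\pi\colon Y'\to Y$ preserves $X$, $B$, $\tau$ and positivity, and it pushes the classes $\kappa_s$ of $Y'$ forward to those of $Y$. Using the same $\widetilde Y$ for both surfaces, we get $N_Y(L,\beta)=\sum_{\pi_*\beta'=\beta}N_{Y'}(L,\beta')$, with at most one nonzero term. So it suffices to prove both theorems for $Y'$. By [GHK, Proposition 1.3], we may thus assume that $Y$ has the following form.

**Construction 2.4.** Let $\overline Y$ be a smooth projective toric surface with torus $T=\Lambda\otimes\mathbb G_m$ and ray generators $e_i\in\Lambda$. Fix $\bigwedge^2\Lambda\simeq\mathbb Z$. For $n\in\Lambda$, let $\chi_n$ be the character of $T$ with $\chi_n(z^m)=z^{n\wedge m}$.

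The surface $Y$ is obtained from $\overline Y$ by $r$ successive blowups, and $D$ is the strict transform of the toric boundary. The $j$-th center is the point $\chi_{n_j}=\lambda_j\in\mathbb C^*$ on the strict transform of the boundary component with generator $n_j\in\{e_i\}$. Let $E_j$ be the total transform of the $j$-th exceptional curve, and put $E=\bigcup E_j$. Then $T=X\setminus E$ and
$$\operatorname{div}\chi_n=\sum_i(n\wedge e_i)D_i+\sum_j(n\wedge n_j)E_j.\tag{2.2}$$

We identify $B$ with $\Lambda_{\mathbb R}$ cone by cone. From now on, derivatives are taken in $\Lambda_{\mathbb R}$, while "straight" still refers to the affine structure of $B$. Write $v\colon T^{\rm an}\to\Lambda_{\mathbb R}$ for the valuation map. Since $Y\to\overline Y$ is an isomorphism near the nodes of $D$, the maps $\tau$ and $v$ have the same fibers over the open two-dimensional cones. By continuity in $s$, the condition defining $\mathcal M(\hat h)$ is equivalent to
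$$f\text{ meets }T,\quad\text{and}\quad v(f(\eta_s))=\hat h(s)\text{ for all }s.\tag{2.3}$$

Call a class $\gamma$ *adapted to $s$* if $\gamma\cdot D_i=h_i'(s+)-h_i'(s-)$ for all $i$.

**Lemma 2.5.** *The map $\gamma\mapsto(\gamma\cdot E_j)_j$ is a bijection from the classes adapted to $s$ to the vectors $d\in\mathbb Z^r$ satisfying*
$$\sum_jd_jn_j=\hat h'(s-)-\hat h'(s+).\tag{2.4}$$
*If $\hat h$ is straight at $s$, then $\kappa_s$ is adapted to $s$.*

*Proof.* The unimodular lattice $\operatorname{Pic}(Y)$ has generators $D_i,E_j$ and relations (2.2). So a class $\gamma$ is the same as a collection of integers $\gamma\cdot D_i$, $\gamma\cdot E_j$ with $\sum(\gamma\cdot D_i)e_i+\sum(\gamma\cdot E_j)n_j=0$. This gives the first statement.

A straight path that reaches $\mathbb R_{>0}e_i$ with derivative $-\mu e_{i-1}+me_i$ leaves it with derivative $\mu e_{i+1}+(m+\mu D_i^2)e_i$. The jumps of $h'_{i-1},h'_i,h'_{i+1}$ are $\mu,\mu D_i^2,\mu$, which are the intersection numbers of $\mu D_i$. The opposite direction is symmetric, and off the rays there are no jumps. ∎

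## 3. Tropical estimates

In this section we introduce the equations for the roots and prove two estimates for their solutions, Lemmas 3.3 and 3.4. The field may be any complete algebraically closed extension of $K$, and the $\lambda_j$ may be any elements of norm $1$. We write $\alpha\approx\alpha'$ if $|\alpha/\alpha'-1|<1$, and use the same notation coordinatewise in $T$.

**Definition 3.1.** Let $A$ be a finite set in which each element has a *type* $j\in\{1,\dots,r\}$. For $a$ of type $j$, put $n_a=n_j$ and $\lambda_a=\lambda_j$. For $I\subset A$, let $d_I\in\mathbb N^r$ count the elements of each type, and put
$$n_I=\sum_{a\in I}n_a,\qquad\lambda_I=\prod_{a\in I}\lambda_a.$$
Let $V_A\subset\mathbb G_m^A$ be the open set where $z_a\ne z_b$ whenever $n_a\ne n_b$. Given $c\in T$, $w\in\Lambda$ and *roots* $(z_a)\in V_A$, put
$$f(z)=c\,z^w\prod_{a\in A}(1-z_a/z)^{n_a},\qquad P_j(z)=\prod_{a\text{ of type }j}(z-z_a).\tag{3.1}$$
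Since $n_j\wedge n_j=0$, the rational function $\chi_{n_j}(f)$ is invertible at the roots of $P_j$. The *root equations* are
$$\chi_{n_j}(f)\equiv\lambda_j\pmod{P_j},\qquad j=1,\dots,r.\tag{3.2}$$
They amount to $|A|$ scalar equations. We call $f$ an *approximate solution* if $\chi_{n_a}(f)(z_a)\approx\lambda_a$ for all $a$.

Put $x=v(c)$. We call $(x,w)$ the *initial data* of $f$, and $s_a=v(z_a)$ the *level* of $a$. The *spine* of $f$ is
$$g(s)=v(f(\eta_s))=x+sw-\sum_a\max(0,s-s_a)\,n_a.\tag{3.3}$$

A *cluster* is a set of the form $I(a,\sigma)=\{b: v(z_b-z_a)>\sigma\}$ with $\sigma\ge s_a$. For a cluster $I$, write
$$f(z)=U(z)\prod_{b\in I}(z-z_b)^{n_b},\qquad U(z)=c\,z^{w-n_A}\prod_{b\notin I}(z-z_b)^{n_b}.$$
The values $U(z_b)$ for $b\in I$ agree up to $\approx$. We denote any of them by $U_I$.

Let $g_a(\sigma)$ be the value of $v\circ f$ at the Gauss point of the disk $v(z-z_a)\ge\sigma$. This is a continuous path with $g_a(s_a)=g(s_a)$, and
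$$g_a(\sigma)=v(U_I)+\sigma\,n_I\qquad\text{for }I=I(a,\sigma).$$

**Lemma 3.2.** *For an approximate solution and a cluster $I=I(a,\sigma)$, we have $\chi_{n_I}(U_I)\approx\pm\lambda_I$. In particular, $n_I\wedge g_a(\sigma)=0$.*

*Proof.* Multiplying the relations for $b\in I$ gives
$$\lambda_I\approx\chi_{n_I}(U_I)\prod_{b,b'\in I}(z_b-z_{b'})^{n_b\wedge n_{b'}},$$
where factors with exponent zero are omitted. The factors for $(b,b')$ and $(b',b)$ cancel up to sign. Taking valuations gives the second statement. ∎

For $M\ge1$, let $\mathrm{Wall}_M$ be the union of the lines spanned by the nonzero sums of at most $M$ of the vectors $e_i$, with repetitions allowed. It is a finite union of lines.

**Lemma 3.3.** *Consider approximate solutions with at most $M$ roots.*

1. *Every root satisfies $g(s_a)\in\mathrm{Wall}_M$.*
2. *If $x\wedge w\ne0$, the levels and the spine belong to finite sets depending only on $x$, $w$ and $M$.*

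*Proof.* (1) By Lemma 3.2, each linear piece of $g_a$ is either constant or contained in a line $\mathbb Rn_I\subset\mathrm{Wall}_M$. The last piece is not constant, as its slope is a positive multiple of $n_a$. So the whole path lies in $\mathrm{Wall}_M$.

(2) The roots of level $s$ are partitioned into the clusters $I(a,s)$. By (3.3) and Lemma 3.2, the jump of $g'$ at $s$ is parallel to $g(s)$. Hence $g\wedge g'$ is constant, equal to $x\wedge w\neq0$. So each edge of $g$ lies on an affine line that misses the origin, and such a line meets $\mathrm{Wall}_M$ in finitely many points. By (1), there are finitely many choices for the smallest level, then for the following slope, then for the next level, and so on for at most $M$ steps. ∎

Call $\lambda=(\lambda_j)$ *generic* if the $\lambda_j$ are multiplicatively independent complex numbers, for example distinct primes. Since $v$ is trivial on $\mathbb C$, a relation $\prod\lambda_j^{d_j}\approx\pm1$ with $d\in\mathbb Z^r$ then forces $d=0$. Fix a norm on $\Lambda_{\mathbb R}$ for which nonzero lattice vectors have length at least $1$.

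**Lemma 3.4.** *For generic $\lambda$, every approximate solution has the following properties.*

1. *Every cluster $I$ has $n_I\ne0$.*
2. *If $I=I(a,\sigma)$ and $g_a(\sigma)\in\mathbb R_{\ge0}\,n_I$, then all elements of $I$ have the same type.*
3. *If $a$ and $b$ have different types, then $v(z_a-z_b)\le s_a+\|g(s_a)\|$.*

*Proof.* (1) Otherwise Lemma 3.2 gives $\lambda_I\approx\pm1$.

(2) Consider a value $\sigma'>s_a$ at which $I(a,\cdot)$ changes. There a cluster $J$ breaks into clusters $I_1,\dots,I_m$, namely the $I(b,\sigma')$ for $b\in J$. We claim that if $g_a(\sigma')\ne0$, then each $d_{I_i}$ is a positive multiple of $d_J$.

The points $g_b(\sigma')$ for $b\in J$ coincide. So by Lemma 3.2 and (1), we have $n_{I_i}=\mu_in$ for one primitive vector $n$ and nonzero integers $\mu_i$. Choosing $b_i\in I_i$, we have
$$U_{I_i}\approx U_J\prod_{i'\ne i}(z_{b_i}-z_{b_{i'}})^{\mu_{i'}n}.$$
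Thus $\chi_n(U_{I_i})\approx\theta$, where $\theta=\chi_n(U_J)$. Lemma 3.2 now gives $\lambda_{I_i}\approx\pm\theta^{\mu_i}$. By genericity, $\mu_{i'}d_{I_i}=\mu_id_{I_{i'}}$ for all $i,i'$. The $d_{I_i}$ are nonzero vectors in $\mathbb N^r$ with sum $d_J$, so the claim follows.

Under the hypothesis of (2), the path $g_a$ moves away from the origin just after $\sigma$. By the claim, it keeps its direction at each later break and never returns to the origin. So $d_I$ is proportional to $d_{I(a,\sigma')}$ for all $\sigma'\ge\sigma$. For large $\sigma'$, the latter cluster consists of the $b$ with $z_b=z_a$. These satisfy $n_b=n_a$, hence $\lambda_b\approx\lambda_a$, so they have the same type as $a$.

(3) As long as the hypothesis of (2) fails, $g_a$ moves towards the origin with speed at least $1$. So the hypothesis holds for some $\sigma\le s_a+\|g(s_a)\|$, and then $b\notin I(a,\sigma)$. ∎

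## 4. Factorization of the root equations

In this section $\lambda$ is generic. We define local counts, in which all roots have the same level, and we compute them at the straight points of a spine. Proposition 4.4 then expresses the global count in terms of the local ones.

For $\mathbf s\in\mathbb R^A$, let $V(\mathbf s)\subset V_A^{\rm an}$ be the locus where $v(z_a)=s_a$ for all $a$.

**Lemma 4.1.** *Fix $(x,w)$ with $x\wedge w\ne0$, and let $S$ be a strictly $K$-affinoid space. Let $Z'$ be cut out by $|A|$ equations in an open neighborhood of $S\times V(\mathbf s)$ in $S\times V_A^{\rm an}$. Assume that at every point of $Z'$, the $z_a$ are the roots of an approximate solution with initial data $(x,w)$. Then $Z=Z'\cap(S\times V(\mathbf s))$ is open in $Z'$, and it is finite and flat over $S$.*

*Proof.* The levels are continuous on $Z'$ and take finitely many values by Lemma 3.3. So $Z$ is open in $Z'$. By Lemma 3.4(3), there is a constant $C$ such that $v(z_a-z_b)\le C$ on $Z$ whenever $n_a\ne n_b$. These inequalities define a compact subset of $S\times V(\mathbf s)$, so $Z$ is compact.

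It follows that $Z$ is a closed analytic subspace of $S\times\mathbb P^{|A|}$, hence proper over $S$. It lies in the product of $S$ with a closed polydisk, so it is also affinoid. By Kiehl's finiteness theorem, it is finite over $S$. The $|A|$ equations therefore form a regular sequence on each fiber of $S\times V_A^{\rm an}\to S$, which gives flatness [Ma, Corollary to Theorem 22.5]. ∎

**Construction 4.2.** Let $x\wedge w\ne0$ and $d=d_A$. Let $T_x=v^{-1}(x)$, a connected affinoid torus. By Lemma 4.1, the solutions of (3.2) with $c\in T_x$ and all $|z_a|=1$ form a finite flat cover
$$Z(x,w,A)\longrightarrow T_x.$$
The map $(z_a)\mapsto(P_j)$ is finite flat of degree $d!=\prod d_j!$, and our conditions involve only the $P_j$. So the cover has degree $d!\,\nu(x,w,d)$, where $\nu(x,w,d)\in\mathbb Z_{\ge0}$ is the length of the scheme of solutions $(P_j)$ for any fixed $c$. We have $\nu(x,w,0)=1$, and we put $\nu(x,w,d)=0$ for $d\notin\mathbb N^r$.

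For $s\in\mathbb R$, define the formal series
$$F_s=\sum_{\gamma\text{ adapted to }s}\nu\big(\hat h(s),\,\hat h'(s-),\,(\gamma\cdot E_j)_j\big)\,q^\gamma.$$
It depends only on the germ of $\hat h$ at $s$.

**Lemma 4.3.** *If $\hat h$ is straight at $s$, then $F_s=q^{\kappa_s}$.*

*Proof.* Put $x=\hat h(s)$ and $w=\hat h'(s-)$. Consider a point of $Z(x,w,A)$, where $d_A$ satisfies (2.4). If the direction of $x$ is irrational, then $A=\emptyset$ by Lemma 3.3(1), and we are done.

Otherwise $x\in\mathbb R_{>0}n$ for a primitive vector $n$. Put $\mu=|n\wedge w|>0$ and $R=\{j:n_j=n\}$, which may be empty. Then $\kappa_s\cdot E_j$ equals $\mu$ for $j\in R$ and $0$ for $j\notin R$. By Lemma 2.5, $n_A=\mu|R|\,n$.

Partition $A$ into clusters $I$ according to the residues of the roots. By Lemmas 3.2 and 3.4(1), we have $n_I=m_In$ with $m_I\ne0$, and $\sum m_I=\mu|R|$. Call $I$ positive or negative according to the sign of $m_I$. By Lemma 3.4(2), a positive cluster consists of $m_I$ roots of a single type in $R$. Hence
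$$\chi_n(f)=\theta z^{\pm\mu}\,G_1/G_2,\qquad\theta=\chi_n(c),\quad|\theta|=1,$$
where $G_1,G_2$ are monic polynomials whose roots belong to negative clusters. They have the same reduction, because $n\wedge n_I=0$ for each $I$.

For $j\in R$, the reduction of $\theta z^{\pm\mu}G_1-\lambda_jG_2$ is therefore $(\tilde\theta z^{\pm\mu}-\lambda_j)\widetilde G_2$. By (3.2), at most $\mu$ roots of $P_j$, counted with multiplicity, belong to positive clusters. So the positive clusters contribute at most $\mu|R|$ to $\sum m_I$. It follows that there is no negative cluster, and that $d_A=(\kappa_s\cdot E_j)_j$.

For this $d_A$, the equations say that for each $j\in R$, the monic polynomial $P_j$ of degree $\mu$ divides $\theta z^{\pm\mu}-\lambda_j$. They define one reduced point, whose roots have norm $1$. So $\nu=1$. ∎

Suppose now that $\hat h(s)=x+sw$ for $s\le0$, and fix $p\in T(K)$ with $v(p)=x$. For $d\in\mathbb Z^r$, let $Z(d)$ be the space of solutions $(c,(P_j))$ of (3.2) such that
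$$\deg P_j=d_j,\qquad|z_a|<1\text{ for all }a,\qquad f(1)=p,\qquad g=\hat h.$$
Here $c\approx p$, so the last condition is open by Lemma 3.3.

**Proposition 4.4.** *The space $Z(d)$ is finite over $K$, of length*
$$\sum_{(d^s)}\ \prod_{s>0}\nu\big(\hat h(s),\hat h'(s-),d^s\big).$$
*The sum runs over the finitely supported families $(d^s)_{s>0}$ in $\mathbb N^r$ with sum $d$ such that each $d^s$ satisfies (2.4).*

*Proof.* We may assume $d\in\mathbb N^r$. Label the roots by a set $A$ with $d_A=d$; this multiplies lengths by $d!$. By Lemma 3.3, the labeled space is a finite disjoint union of pieces indexed by the vector of levels. By (3.3), the condition $g=\hat h$ says that for each $s$, the vector $d^s$ counting the roots of level $s$ satisfies (2.4). A family $(d^s)$ arises from $d!/\prod_s d^s!$ vectors of levels. So it suffices to show that each such vector gives a finite piece of length $\prod_s d^s!\,\nu(\hat h(s),\hat h'(s-),d^s)$.

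Fix one, with distinct levels $0<\sigma_1<\dots<\sigma_m$. Let $A_i$ be the set of roots of level $\sigma_i$, and let $P_{ij}$ be the corresponding factor of $P_j$. For $|\epsilon|\le1$, put $c_\epsilon=p\prod_{b\in A}(1-\epsilon z_b)^{-n_b}$ and
$$f_{i,\epsilon}(z)=c_\epsilon\,z^w\prod_{b\in A_{<i}}\Big(\epsilon-\frac{z_b}z\Big)^{n_b}\prod_{b\in A_i}\Big(1-\frac{z_b}z\Big)^{n_b}\prod_{b\in A_{>i}}\Big(1-\frac{\epsilon z_b}z\Big)^{n_b}.$$
Consider the $|A|$ equations
$$\chi_{n_j}(f_{i,\epsilon})\equiv\lambda_j\pmod{P_{ij}}\qquad\text{for all }i,j,\tag{4.1}$$
on the open set where all roots have norm less than $1$ and those in $A_i$ are larger than those in $A_{i+1}$.

At a root in $A_i$, every factor involving $\epsilon$ is independent of $\epsilon$ up to $\approx$. So each solution of (4.1) gives an approximate solution with initial data $(x,w)$. By Lemma 4.1, the solutions with the prescribed levels are finite and flat over the disk $|\epsilon|\le1$. In particular, the fibers at $\epsilon=1$ and $\epsilon=0$ have the same length.

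At $\epsilon=1$, the Chinese remainder theorem identifies (4.1) with (3.2), with $c$ determined by $f(1)=p$. At $\epsilon=0$, choose $t_i\in K$ with $v(t_i)=\sigma_i$, and put $z=t_i\zeta$ and $z_b=t_i\zeta_b$ for $b\in A_i$. Then
$$f_{i,0}=c_i\,\zeta^{w_i}\prod_{b\in A_i}(1-\zeta_b/\zeta)^{n_b},\qquad w_i=w-n_{A_{<i}},\qquad c_i=p\,t_i^{w_i}\prod_{b\in A_{<i}}(-z_b)^{n_b}.$$
By (3.3), $w_i=\hat h'(\sigma_i-)$ and $v(c_i)=\hat h(\sigma_i)$. The coefficient $c_i$ depends only on the roots of earlier levels. So the fiber at $\epsilon=0$ is a tower, whose $i$-th step is the pullback along $c_i$ of the finite flat cover $Z(\hat h(\sigma_i),w_i,A_i)\to T_{\hat h(\sigma_i)}$. Its length is the product of the degrees of these covers. ∎

## 5. Finiteness of moduli spaces

In this section we show that $N(L,\beta)$ is the length of a space $Z(d)$, which proves Theorem 1.1. The given pair may contain complete curves disjoint from $D$, so we first deform it to a generic one. We assume (2.1) throughout.

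**Construction 5.1.** Fix a generic $\lambda'$ once and for all, and put $\lambda(u)=(1-u)\lambda+u\lambda'$. Let $S\subset\mathbb A^1_K$ be the open set where no $\lambda_j(u)$ vanishes. Constructions 2.4 and 2.1 give smooth projective families $Y_u$ and $\widetilde Y_u$ over $S$, with $Y_0=Y$. The base $B$ and the intersection numbers of the $D_i$ and $E_j$ do not depend on $u$. We write $X_u=Y_u\setminus D$. The affinoid
$$S_0=\{\,|u|\le1,\ |\lambda_j(u)|=1\text{ for all }j\,\}$$
is connected and contains $0$ and $1$. For $u\in S_0$, the same blowups give a smooth model of $Y_u$ over the valuation ring.

Choose a relatively ample divisor $Q$ on the family $Y_u$ such that $Q-\sum E_j$ is also relatively ample. Put $M=\max(1,\hat\beta\cdot Q)$. Every component of a stable map of class $\hat\beta$ has degree at most $M$ on $\sum E_j$. The left end of $\hat h$ is not radial, so by Remark 2.3 we may assume that
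$$\hat h(s)=x+sw\notin\mathrm{Wall}_M\qquad\text{for all }s\le0.$$

Choose $p\in T(K)$ with $v(p)=x$. The stacks $\mathcal M$ for the various $u$ form a proper stack $\mathcal M_S$ over $S$. Let $\mathcal W\subset\mathcal M_S^{\rm an}|_{S_0}$ be the locus defined by (2.3). Its fibers at $0$ and $1$ are the spaces $\mathcal M(\hat h)$ for $Y_0$ and $Y_1$. Points of analytic spaces will be represented over complete algebraically closed extensions of $K$.

**Lemma 5.2.** *Let $u\in S_0$, and let $f\colon\mathbb P^1\to Y_u$ meet $T$.*

1. *If $f(\mathbb G_m)\subset X_u$, then $f$ has the form (3.1) for some initial data and solves (3.2) for $\lambda(u)$. The polynomial $P_j$ is the equation of $f^*E_j$ on $\mathbb G_m$.*
2. *If $f$ satisfies (2.3), then $f(\infty),f(0)\notin E$. At $\infty$ and $0$, the graph of $f$ meets the boundary of $\widetilde Y_u$ transversally, at smooth points of the boundary lying on $\widetilde D_1$ and $\widetilde D_2$ respectively.*

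*Proof.* (1) The form of $f$ follows from (2.2). The roots lie in $V_A$ because $E_j\cap E_{j'}=\emptyset$ when $n_j\ne n_{j'}$. The equations hold because $\chi_{n_j}-\lambda_j(u)$ is regular near $E_j$ and vanishes on it.

(2) If $f(\infty)$ or $f(0)$ were in $E_j$, then $|\chi_{n_j}(f)|=1$ nearby, and an end of $\hat h$ would lie in $\mathbb Rn_j$. This is excluded. Away from $E$, the threefold $\widetilde Y_u$ agrees with a toric threefold. Near $\infty$, the graph is $z^{(1,w)}$ times a unit, and $-(1,w)$ is the primitive generator of the ray of $\widetilde D_1$. This gives the statement at $\infty$, and the argument at $0$ is the same. ∎

**Proposition 5.3.** *For every stable map in $\mathcal W$, the marked points lie on the main component and $f(\mathbb G_m)\subset X_u$. All roots have norm less than $1$, and each tree maps onto a complete curve in some $\{z\}\times X_u$ with $0<|z|<1$. Moreover, $\mathcal W$ is open and closed in $\mathcal M_S^{\rm an}|_{S_0}$.*

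*Proof.* *Shape of the curves.* By positivity, there is an effective divisor $H$ with support $D$ such that $H\cdot D_i>0$ for all $i$ [GHK, Lemma 6.9]. It is nef, and a curve of $H$-degree zero is disjoint from $D$.

By Lemma 5.2(2), the points $\infty$ and $0$ of the main component account for the whole degree of $\tilde\beta$ on each boundary divisor, and hence on the pullback of $H$. So $f(\mathbb G_m)\subset X_u$, and all other components have $H$-degree zero. A tree attached at $z\in\mathbb G_m$ therefore maps into $\{z\}\times X_u$, and a tree attached at $0$ or $\infty$ is contracted in $Y_u$.

The total class of the trees at $0$ and $\infty$ has degree zero on $\operatorname{Pic}(Y_u)$ and on every boundary divisor, so these trees are constant. But a tree carries at most one marked point, since $y_1,y_2,y_3$ lie over $\infty,0,1$. By stability, no tree is constant. Hence there are no trees at $0$ or $\infty$.

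By Lemmas 5.2(1) and 3.3(1), every root has $\hat h(s_a)\in\mathrm{Wall}_M$, so $|z_a|<1$. For $z\in\mathbb G_m$ with $|z|\ge1$, it follows that $v(f(z))=\hat h(v(z))$ lies in an open two-dimensional cone. So $f(z)$ specializes to a node of $D$. On the other hand, a complete curve in $X_u$ specializes to a curve of $H$-degree zero, which misses $D$. Thus no tree is attached where $|z|\ge1$. In particular, $y_3$ lies on the main component.

*Closedness.* The map from the universal curve to $\mathcal M_S\times\mathbb P^1$ is an isomorphism over a Zariski open set containing the generic point of each fiber. The point $\eta_s$ gives a continuous section of the analytification of this open set. So the image of $f(\eta_s)$ in $\overline Y{}^{\rm an}$ depends continuously on the stable map. The fibers of $v\colon T^{\rm an}\to\Lambda_{\mathbb R}$ are compact. Hence the locus of stable maps with any prescribed spine is closed.

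*Openness.* We have shown that the points of $\mathcal W$ satisfy two conditions:

- (a) no component maps into the boundary of $\widetilde Y_u$;
- (b) the part of the domain over the closed disk $\{|z|\ge1\}\cup\{\infty\}$ avoids $E$.

Both are open, since the universal curve is proper. Consider any stable map satisfying them. By (a) and the definition of $\tilde\beta$, the boundary pulls back to $y_1+y_2$, and these points are $\infty$ and $0$ on the main component. By (b), a tree at $z=1$ would map into the affine variety $T$, so there is none. Therefore $f(1)=p$.

By Lemma 5.2(1) and (b), the map $f$ solves (3.2) with at most $M$ roots, all of norm less than $1$. Hence $v(c)=v(p)=x$, and the contact with $\widetilde D_1$ shows that the initial data are $(x,w)$. By Lemma 3.3(2), only finitely many spines occur on the open set defined by (a) and (b). Each of them defines a closed subset, which is therefore also open. ∎

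**Corollary 5.4.** *The number $N(L,\beta)$ is the same for $Y_0$ and $Y_1$.*

*Proof.* The virtual classes of the fibers of $\mathcal M_S\to S$ are the Gysin restrictions of a single class in $A_1(\mathcal M_S)_{\mathbb Q}$. This is the compatibility of virtual classes with base change (see [Be] and [BF, Proposition 7.2]). Represent this class on the coarse moduli space by a rational combination of integral curves.

A curve contained in a fiber contributes zero. Any other curve $C$ is finite and flat over $S$. By Proposition 5.3, $C^{\rm an}\cap\mathcal W$ is finite and flat over the connected space $S_0$, so it has the same degree at $0$ and $1$. ∎

**Proposition 5.5.** *Put $d=(\hat\beta\cdot E_j)_j$. For the generic pair $Y_1$, we have $\mathcal M(\hat h)\simeq Z(d)$, and $N(L,\beta)$ is the length of this finite scheme.*

*Proof.* First, there is no nonconstant map $f\colon\mathbb P^1\to X_1$. Such a map would meet $T$, since each $E_j$ is now irreducible and meets $D$. It would also meet $E$, since $T$ is affine. Choose the coordinate so that $f^{-1}(E)$ lies in the disk $|z-1|<1$. Then the roots form a single cluster $A$, and $n_A=0$ because $f(0),f(\infty)\in T$. This contradicts Lemma 3.4(1).

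By Proposition 5.3, the stable maps in $\mathcal M(\hat h)$ therefore have no trees. They are sections of $\widetilde Y_1\to\mathbb P^1$ marked at $\infty,0,1$, and they have no automorphisms. We compare the points of the two spaces over a local Artinian $K$-algebra $R$.

For an $R$-point of $\mathcal M(\hat h)$, the boundary pulls back to the sections $\infty$ and $0$. The divisor $f^*E_j$ is disjoint from them and is given by a monic polynomial $P_j$ of degree $d_j$. Comparing the Cartier divisors of the characters on $\mathbb P^1_R$ gives $f=c\,z^{w-\sum d_jn_j}\prod P_j^{n_j}$ with $c\in T(R)$. The equations (3.2) hold as in Lemma 5.2(1). So we obtain an $R$-point of $Z(d)$.

Conversely, take an $R$-point of $Z(d)$. The $P_j$ are pairwise coprime by Lemma 3.4(3). Fix $j$, and choose a character $\xi$ of order $1$ along the boundary component with generator $n_j$. The functions
$$\xi,\qquad(\chi_{n_j}-\lambda'_j)/\xi$$
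are coordinates on $X_1$ along $E_j\cap X_1=\{\xi=0\}$. Near the roots of $P_j$, the function $\xi(f)$ is $P_j$ times a unit, and (3.2) says that the second coordinate is regular. So $f$ extends to a map $\mathbb G_{m,R}\to X_1$ with $f^*E_j=\operatorname{div}P_j$.

As in Lemma 5.2(2), the graph of $f$ extends to a section meeting $\widetilde D_1$ and $\widetilde D_2$ transversally along $\infty$ and $0$. Its class is $\tilde\beta$, because the boundary divisors and the $E_j$ generate $\operatorname{Pic}(\widetilde Y_1)$. The two constructions are mutually inverse and natural in $R$. Since $Z(d)$ is finite, they give $\mathcal M(\hat h)\simeq Z(d)$.

Near a point of $\mathcal M(\hat h)$, five equations cut $\overline{\mathcal M}_{0,3}(\widetilde Y_1,\tilde\beta)$ down to a finite scheme. So its dimension there is at most $5$, which is its virtual dimension. It is therefore a local complete intersection there, its virtual class is its fundamental class, and the five equations form a regular sequence. Hence the degree of the Gysin pullback on $\mathcal M(\hat h)$ is the length of $\mathcal M(\hat h)$. ∎

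*Proof of Theorem 1.1.* If (2.1) fails, the count is zero. Otherwise it is the length of a finite scheme, by Corollary 5.4 and Proposition 5.5. ∎

## 6. The gluing formula

We now combine Sections 4 and 5. The series $F_s$ are formed with the generic parameters $\lambda'$ of Construction 5.1. For a spine $L$, put
$$F(L)=\sum_\beta N(L,\beta)\,q^\beta.$$
By Lemma 2.2, only effective classes occur.

**Theorem 6.1.** *For every spine $L$ with domain $\Gamma$, we have $F(L)=\prod_{s\in\Gamma}F_s$.*

*Proof.* By Lemma 4.3, $F_s=1$ for all but finitely many $s\in\mathbb R$. A class occurring in $F_s$ is determined by its degrees on the $E_j$, which are nonnegative. So each coefficient of $\prod_{s\in\mathbb R}F_s$ is a finite sum.

We claim that $N(L,\beta)$ is the coefficient of $q^{\hat\beta}$ in this product. Every class occurring in the product satisfies (2.1), by the definition of adapted classes. So both numbers vanish if (2.1) fails. If it holds, normalize the parameter as in Construction 5.1, so that $F_s=1$ for $s\le0$. By Lemma 2.5, the coefficient of $q^{\hat\beta}$ is the sum in Proposition 4.4 for $d=(\hat\beta\cdot E_j)_j$. This sum equals $N(L,\beta)$ by Corollary 5.4 and Proposition 5.5.

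Finally, Lemma 4.3 gives $\prod_{s\notin\Gamma}F_s=q^{\hat\beta-\beta}$, and the theorem follows. ∎

*Proof of Theorem 1.2.* Write the domain of $L^3$ as $\Gamma^1\cup\Gamma^2$, with $\Gamma^1\cap\Gamma^2=\{s_0\}$. At each $s\in\Gamma^i$, the extensions of $L^i$ and $L^3$ have the same germ, so they have the same factor $F_s$. At $s_0$ this germ is straight, so $F_{s_0}=q^\kappa$ by Lemma 4.3. Theorem 6.1 now gives
$$F(L^1)\,F(L^2)=q^\kappa F(L^3).$$
We conclude by comparing the coefficients of $q^{\beta^3+\kappa}$. ∎

**Remark 6.2.** Let $L^1$ and $L^2$ be short straight spines whose junction lies on a ray $\mathbb R_{>0}e_i$. Then $F(L^1)=F(L^2)=F(L^3)=q^\kappa$ with $\kappa\ne0$. So with the convention that $\Gamma$ contains both of its endpoints, the term $\kappa$ cannot be omitted, even for a toric pair.

## References

- [Be] K. Behrend, *Gromov-Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).
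- [BF] K. Behrend and B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).
- [Bl] T. Blomme, *A tropical computation of refined toric invariants*, arXiv:2001.09305.
- [GHK] M. Gross, P. Hacking and S. Keel, *Mirror symmetry for log Calabi-Yau surfaces I*, Publ. Math. IHÉS 122 (2015), 65–168.
- [Hi] T. Hinault, *Computing non-archimedean cylinder counts in blowups of toric surfaces*, arXiv:2302.03142.
- [HY] T. Hinault and T. Y. Yu, *Non-archimedean cylinder counts are logarithmic Gromov-Witten invariants*, arXiv:2510.18319.
- [KWY] S. Keel, L. White and T. Y. Yu, *Log Calabi-Yau mirror symmetry and non-archimedean disks*, arXiv:2411.04067.
- [KY] S. Keel and T. Y. Yu, *The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus*, Ann. of Math. 198 (2023); arXiv:1908.09861.
- [Ma] H. Matsumura, *Commutative ring theory*, Cambridge University Press, 1986.
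- [Mi] G. Mikhalkin, *Quantum indices and refined enumeration of real plane curves*, Acta Math. 219 (2017).
- [Sp] D. Speyer, *Parameterizing tropical curves I: curves of genus zero and one*, Algebra Number Theory 8 (2014).
- [Ty] I. Tyomkin, *Enumeration of rational curves with cross-ratio constraints*, Adv. Math. 305 (2017).
- [Yu1] T. Y. Yu, *Enumeration of holomorphic cylinders in log Calabi-Yau surfaces. I*, Math. Ann. 366 (2016); arXiv:1504.01722.
- [Yu2] T. Y. Yu, *Enumeration of holomorphic cylinders in log Calabi-Yau surfaces. II. Positivity, integrality and the gluing formula*, Geom. Topol. 25 (2021), 1–46; arXiv:1608.07651.
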